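\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ind{\mathbf I}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}
\def\tr{\operatorname{tr}}
\def\Id{\mathrm{Id}}
\def\HS{\mathrm{HS}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp estimates for moments of logarithmically concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a linear combination of coordinates of an unconditional isotropic log-concave vector, all but the $k\geq p$ largest terms may be replaced by one Gaussian variable, with relative error $O(\sqrt{p/k})$ in the $L_p$-norm. For typical signs of the coefficients unconditionality is not needed, and the error is $O(\sqrt{(p/k)\log(2+p^3/k)})$. Both rates are optimal for all $3\leq p\leq k$.
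\end{abstract}

\section{Introduction}

This paper concerns the $L_p$-norms of sums $\sum_{i\leq n}a_iX_i$, where $X=(X_1,\ldots,X_n)$ is \emph{log-concave}, that is, has a density with concave logarithm. We determine how accurately such a norm can be recovered from the joint law of the $k$ largest terms and the variance of the others.

We call $X$ \emph{isotropic} if it has mean zero and identity covariance, and \emph{unconditional} if changing signs of coordinates does not affect its law. Let $I_k$ be a set of indices of the $\min\{k,n\}$ largest numbers $|a_i|$, and let $\sigma_k^2=\sum_{i\notin I_k}a_i^2$.

Extending an estimate of Gluskin and Kwapie\'n \cite{GK}, Lata{\l}a \cite{La} proved that for unconditional isotropic log-concave $X$, $p\geq2$ and $k=\lceil p\rceil$,
\begin{equation}\label{lat}
\Big\|\sum_{i=1}^na_iX_i\Big\|_p\sim\Big\|\sum_{i\in I_k}a_iX_i\Big\|_p+\sqrt p\,\sigma_k,
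\end{equation}
and he expressed the first term on the right through the density of $(X_i)_{i\in I_k}$. In Section 4 we improve \eqref{lat} in two ways. First, we make it asymptotically exact: for all $k\geq p\geq2$,
\begin{equation}\label{first}
\Big\|\sum_{i=1}^na_iX_i\Big\|_p=\Big(1+O\big(\sqrt{p/k}\big)\Big)\Big\|\sum_{i\in I_k}a_iX_i+\sigma_kg\Big\|_p,
\end{equation}
where $g$ is an independent ${\cal N}(0,1)$ variable. Second, we drop unconditionality. In that assumption's place we average both norms over the signs of the $a_i$, which changes nothing for unconditional vectors. Then \eqref{first} holds for every isotropic log-concave $X$, with error $O(\sqrt{(p/k)\log(2+p^3/k)})$. In particular \eqref{lat} holds on average with $k=\lceil p\log p\rceil$. Neither error term can be improved for any $3\leq p\leq k$ (Theorem \ref{main} and Examples 1 and 2).

These results follow from additive estimates proved in Section 3. For unconditional $X$ a special case is
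\begin{equation}\label{gauss}
\Big|\Big\|\sum_{i=1}^na_iX_i\Big\|_p-\Big(\sum_{i=1}^na_i^2\Big)^{1/2}\|g\|_p\Big|\leq Cp\max_i|a_i|.
\end{equation}
For independent coordinates this is in \cite{La2}. In \cite{La} it was obtained under two level concentration or negative association, and otherwise with $p^{5/2}$ or $p^{3/2}\log n$ in place of $p$. The recent proofs of the Kannan--Lov\'asz--Simonovits (KLS) conjecture (see \cite{MZ,BKL}), inserted into that argument, give $p^{3/2}$.

Without unconditionality, the closest results concern mean widths. Following Bizeul's optimal bound for isotropic bodies \cite{Bi}, Brazitikos \cite{Br} showed that the average of $\|\la\theta,X\ra\|_p$ over the unit sphere is at most $C(\sqrt p+p\sqrt{\log(en)/n})$. This corresponds to equal coefficients, no retained terms and an unspecified multiplicative constant. Our proofs rest on the slicing theorem \cite{KL} and on Letwin's variance bound for quadratic forms \cite{Le}. Their consequences needed here are derived in Section 2.

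\medskip

{\bf Notation.} We write $|x|$ for the Euclidean norm, $ax=(a_ix_i)_{i\leq n}$, and $(a_i^*)$ for the numbers $|a_i|$ in nonincreasing order. The vector $\ve=(\ve_i)$ consists of independent random signs, $G=(g_i)$ is a standard Gaussian vector, and $g$ is a standard Gaussian variable. They are independent of each other and of $X$. Under $\Ex_\ve$, the norm $\|\cdot\|_p$ is taken with $\ve$ fixed. The eigenvalues of a symmetric matrix $H$ are $\lambda_1(H)\geq\lambda_2(H)\geq\ldots$, and $\|H\|_{\HS}^2=\tr H^2$. Letters $C,c$ stand for positive universal constants that may change from line to line, and $\sim$ means equality up to such constants. Except in the examples, $X$ is an arbitrary isotropic log-concave vector in $\er^n$ and $p\geq2$.

\section{Covariances of tilted measures}

We use two deep results. Letwin \cite[Theorem 1.2]{Le} proved that for isotropic log-concave $Y$ and symmetric $H$,
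\begin{equation}\label{quad}
\Var\la HY,Y\ra\leq8\|H\|_{\HS}^2.
\end{equation}
With another constant this also follows from the KLS theorem \cite{BKL}. The slicing theorem of Klartag and Lehec \cite{KL} says that a log-concave density $f$ on $\er^d$ with covariance matrix $A$ satisfies
\begin{equation}\label{slice}
\|f\|_\infty\leq C_1^d(\det A)^{-1/2}.
\end{equation}

We also need some classical facts (see \cite{Bo,BGVV}). If $T$ is a nondegenerate centered log-concave variable, then its density is at most $C/\|T\|_2$, $\|T\|_p\leq Cp\|T\|_1$, and
\begin{equation}\label{borell}
c_s:=\frac{\Ex T_+^s}{\Gamma(s+1)}\ \mbox{ is log-concave in }s\geq0,\qquad c_0=\Pr(T>0)\geq\frac1e.
\end{equation}
An isotropic vector in $\er^d$ has entropy at most $\frac d2\log(2\pi e)$, so the supremum of its density is at least $(2\pi e)^{-d/2}$.

Since $X$ need not be symmetric, we work with one-sided moments. For $\theta\in\er^n$ and $v\geq0$ put
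\[
S=\la\theta,X\ra+\sqrt v g,\qquad \Psi(\theta,v)=\Psi_p(\theta,v)=\|S_+\|_p.
\]
This function is convex and $Cp$-Lipschitz in $\theta$, and nondecreasing in $v$ and $p$. Moreover
\begin{equation}\label{basic}
\Psi(\theta,v)\geq c\max\{|\theta|,\sqrt{pv}\},\qquad \Psi(\theta,v+v')\leq\Psi(\theta,v)+\sqrt{pv'}.
\end{equation}
For $v>0$ let $\nu$ be the probability measure with density $S_+^{p-2}/\Ex S_+^{p-2}$ with respect to $\Pr$, where $S_+^0=\ind_{\{S>0\}}$. Put $A=\Cov_\nu(X)$ and $M=\Ex_\nu X\otimes X$. Differentiation gives
\begin{equation}\label{der}
\partial_v\Psi=\frac\kappa2,\qquad\nabla^2\Psi=\kappa B,\qquad\kappa=(p-1)\Psi^{1-p}\Ex S_+^{p-2}\leq\frac p\Psi,
\end{equation}
where $B=M-y\otimes y\geq0$ and $y=\Ex_\nu(SX)/(\Ex_\nu S^2)^{1/2}$.

The first lemma shows that $M$ is close to the identity, apart from about $p$ directions. Variance bounds were applied along a different family of tilts in \cite{BM}.

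\begin{lem}\label{tilt}
We have $\|\log A\|_{\HS}\leq C\sqrt p$ and
\[
\lambda_i(M)\leq C(p/i)^2\quad\mbox{for }i\leq p,\qquad\sum_{i>p}(\lambda_i(M)-1)_+^2\leq Cp.
\]
\end{lem}

\begin{proof}
By scaling assume that $\Var S=1$. Consider a family of measures with densities proportional to $e^{th}$, with respect to a fixed measure, under which $X$ is log-concave. Let $z_t$ and $A_t$ be the mean and covariance of $X$, and let $Y=A_t^{-1/2}(X-z_t)$. The derivative of $A_t$ is the covariance of $(X-z_t)\otimes(X-z_t)$ with $h$. Hence
\[
\frac d{dt}\|\log A_t\|_{\HS}^2=2\Cov_t\big(\la(\log A_t)Y,Y\ra,h\big).
\]
By \eqref{quad}, $\|\log A_t\|_{\HS}$ grows at rate at most $(8\Var_th)^{1/2}$.

We join $\Pr$ to $\nu$ by two such families. The first has $h=-S_-$ and $0\leq t<\infty$, and leads from $\Pr$ to $\Pr(\cdot\,|S>0)$. Here
\[
\Var_th\leq e\,\Ex S_-^2e^{-tS_-}\leq C\min\{1,t^{-3}\}.
\]
The second starts at $\Pr(\cdot\,|S>0)$ and has $h=\log S$ and $0\leq t\leq p-2$. By \eqref{borell},
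\[
\Var_th=\frac{d^2}{dt^2}\log\Ex S_+^t\leq(\log\Gamma)''(t+1)\leq\frac1t.
\]
Integration gives $\|\log A\|_{\HS}\leq C\sqrt p$.

Since $M-A$ is nonnegative of rank at most one, $\lambda_{i+1}(M)\leq\lambda_i(A)$. The bound just proved gives $\lambda_i(A)\leq C$ for $i\geq p/2$, and the estimate of the sum over $i>p$ follows.

Next, \eqref{borell} and $\Gamma(2s+1)\leq4^s\Gamma(s+1)^2$ yield $\|d\nu/d\Pr\|_2\leq2^{p-1}$. So for a unit vector $u$,
\[
\Ex_\nu\la u,X\ra^2\leq(\Ex_\nu|\la u,X\ra|^p)^{2/p}\leq4\|\la u,X\ra\|_{2p}^2\leq Cp^2.
\]
Thus $\lambda_1(M)\leq Cp^2$, and it remains to show that $\lambda_i(A)\leq C(p/i)^2$ for $i\leq p$.

Let $Z$ be the projection of $X$ onto the span of the first $i$ eigenvectors of $A$. Write its density under $\Pr$ as $f=\|f\|_\infty e^{-V}$. The function $V$ is convex with minimum zero, so $\int e^{-\delta V}\leq\delta^{-i}/\|f\|_\infty$ for $0<\delta\leq1$. Taking $\delta=1/2$ and $\delta=i/(6p)$ we get
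\[
\Pr(V(Z)>6p)\leq2^pe^{-3p},\qquad\mathrm{vol}\{V\leq6p\}\leq(Cp/i)^i.
\]
By the Cauchy--Schwarz inequality $\nu(V(Z)>6p)\leq1/2$. Hence the density of $Z$ under $\nu$ has supremum at least $\frac12(Cp/i)^{-i}$. By \eqref{slice} this supremum is at most $C_1^i\lambda_i(A)^{-i/2}$.
\end{proof}

\begin{cor}\label{trace}
Let $D\geq0$ be a symmetric matrix and $m=\tr D$.

(i) We have $\tr(DB)\geq m-C\sqrt p\|D\|_{\HS}$. If $p\leq3$, then also $\tr(DB)\leq m+C\|D\|_{\HS}$.

(ii) If $D\leq\Id$, then for every symmetric $H\leq M$ and every integer $r\geq0$,
\[
\tr(DH)\leq m+\sum_{i\leq r}\lambda_i(H)_++C\Big(\frac{p^2}{r+1}+\sqrt{pm}\Big).
\]
\end{cor}

\begin{proof}
Since $B\geq A-y\otimes y$ and $B\geq0$, interlacing gives
\[
\|(\Id-B)_+\|_{\HS}^2\leq1+\sum_i(1-\lambda_i(A))_+^2\leq1+\|\log A\|_{\HS}^2\leq Cp.
\]
For $p\leq3$, the inequality $B\leq M$ gives $\|(B-\Id)_+\|_{\HS}\leq C$. This proves (i).

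For (ii), let $d_i\in[0,1]$ be the diagonal entries of $D$ in an eigenbasis of $H$. Then $\tr(DH)=\sum d_i\lambda_i(H)$ and $\sum d_i^2\leq\sum d_i=m$. For $i>r$ use $\lambda_i(H)\leq1+(\lambda_i(M)-1)_+$ and Lemma \ref{tilt}, together with the Cauchy--Schwarz inequality for the terms with $i>p$.
\end{proof}

Let $\Lambda(\theta)=\log\Ex e^{\la\theta,X\ra}$. This function is nonnegative and lower semicontinuous, and it tends to infinity as $|\theta|\to\infty$. By log-concavity the set $\{\Lambda<\infty\}$ is open, and $\Lambda$ is smooth there. From $x_+^q\leq(q/e)^qe^x$ with $q=\max\{p,\Lambda(s\theta)\}$ we get
\begin{equation}\label{chern}
\Psi(\theta,0)\leq(p+\Lambda(s\theta))/s\quad\mbox{for }s>0.
\end{equation}
Related bounds for covariance determinants and for Hessians appear in \cite{GP} and \cite{BP}.

\begin{lem}\label{count}
There is a universal $C_2\geq1$ such that, whenever $\Lambda(\theta)<\infty$, at most $\Lambda(\theta)$ eigenvalues of $\nabla^2\Lambda(\theta)$ exceed $C_2$.
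\end{lem}

\begin{proof}
The matrix $\nabla^2\Lambda(\theta)$ is the covariance of $X$ under $\Pr_\theta=e^{\la\theta,X\ra-\Lambda(\theta)}\Pr$. The relative entropy of $\Pr$ with respect to $\Pr_\theta$ equals $\Lambda(\theta)$. Suppose that $d$ eigenvalues exceed $C_2$. Let $f$ and $f_\theta$ be the densities, under $\Pr$ and $\Pr_\theta$, of the projection of $X$ onto the corresponding eigenvectors. Projections do not increase relative entropy, so by \eqref{slice},
\[
\Lambda(\theta)\geq\int f\log f-\log\|f_\theta\|_\infty\geq\frac d2\log\frac{C_2}{2\pi eC_1^2}.
\]
The right side is at least $d$ if $C_2$ is large enough.
\end{proof}

\section{Gaussian approximation of moments}

Until Theorem \ref{add} we fix $a,b\in\er^n$ with $0<\|a\|_\infty\leq1$, and we put $m=|a|^2$ and $D=\mathrm{diag}(a_i^2)$. Let $\zeta_i=\sqrt{\pi/2}\,|g_i|-1$. These variables are centered and have variance $\pi/2-1$. The convex Poincar\'e inequality on the discrete cube and the Gaussian Poincar\'e inequality give
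\begin{equation}\label{conc}
\Var\,\Psi_p(b+a\xi,v)\leq Cp^2\quad\mbox{for }\xi=\ve\mbox{ and for }\xi=\zeta.
\end{equation}
We also use Eaton's inequality \cite{Ea}: if $\phi''$ is convex, then
\begin{equation}\label{eaton}
\Ex\phi(x+\la u,\ve\ra)\leq\Ex\phi(x+|u|g)\quad\mbox{for }x\in\er,\ u\in\er^n.
\end{equation}
It applies to $x_+^p$ and $|x|^p$ when $p\geq3$.

We begin with the lower estimate, in which no logarithm appears.

\begin{prop}\label{lower}
Let $\xi=\ve$ or $\xi=\zeta$, and let $w=\Ex\xi_1^2$. For every $v\geq0$,
\[
\Ex\Psi(b+a\xi,v)\geq\Psi(b,v+wm)-Cp.
\]
If $p\leq3$, then also $\Ex\Psi(b+a\xi,v)\leq\Psi(b,v+wm)+C$.
\end{prop}

\begin{proof}
By continuity assume that $v>0$. By Skorokhod's embedding we may write $\xi_i=W_i(\tau_i)$, where the pairs $(W_i,\tau_i)$ are independent and identically distributed, $W_i$ is a Brownian motion, and $\tau_i$ is a stopping time with $\Ex\tau_i=w$ and $\Ex\tau_i^3\leq C$. Then $\chi(t)=\Pr(\tau_1>t)$ satisfies $\int_0^\infty\sqrt{\chi}\leq C$. Put
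\[
\theta_t=b+(a_iW_i(t\wedge\tau_i))_i,\qquad v_t=v+m\int_t^\infty\chi,\qquad D_t=\mathrm{diag}(a_i^2\ind_{\{\tau_i>t\}}).
\]
Both $\Ex\|D_t\|_{\HS}$ and $\Ex|\tr D_t-m\chi(t)|$ are at most $\sqrt{m\chi(t)}$.

Let $F=\Psi(b,v+wm)$. By \eqref{der} and Lemma \ref{tilt}, $\Psi^2$ has a bounded Hessian in $\theta$ and a bounded derivative in $v$. It\^o's formula for $\Psi^2(\theta_t,v_t)$ gives
\[
\Ex\Psi^2(b+a\xi,v)-F^2=\int_0^\infty\Ex\Big[\kappa\Psi\big(\tr(D_tB)-m\chi(t)\big)+\la D_t\nabla\Psi,\nabla\Psi\ra\Big]dt.
\]
Since $\kappa\Psi\leq p$, Corollary \ref{trace}(i) shows that the right side is at least $-Cp^{3/2}\sqrt m$. For $p\leq3$ it is also at most $C\sqrt m$, because then $|\nabla\Psi|\leq C$. As $F\geq c\sqrt{pm}$, both assertions hold with $(\Ex\Psi^2)^{1/2}$ in place of $\Ex\Psi$. By \eqref{conc} these two quantities differ by at most $Cp$.
\end{proof}

The upper estimate is harder, because the largest eigenvalues of $M$ may be of order $p^2$. We first prove it for Gaussian multipliers and large $v$. The idea is to split $\theta$ into several parts. Each new part absorbs the directions in which the Hessian associated with the previous part is too large.

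\begin{prop}\label{gup}
If $v\geq\max\{m,p\}$, then
\[
\Ex\Psi(b+aG,v)\leq\Psi(b,v+m)+Cp\sqrt{\log(2+p^3/v)}.
\]
\end{prop}

\begin{proof}
Let $r=\lceil p^{3/2}v^{-1/2}\rceil\leq2p$ and $J=\lceil\log_2r\rceil+1$. For $j\geq1$ and $t\in[0,1]$ define
\[
s_j=\sqrt{\frac j{4C_2}},\qquad\alpha_j(t)=4\sqrt{C_2}\,\frac pr\Big(\frac4{2-t}\Big)^j,\qquad h_j=C_2s_j^2\alpha_j=\frac{j\alpha_j}4.
\]
Then $\alpha_j'=j\alpha_{j+1}/4$, and
\begin{equation}\label{weights}
\alpha_j\geq2/s_j,\qquad h_{j+1}\leq2\alpha_j',\qquad rh_1\leq Cp,\qquad h_{J+1}\geq2p.
\end{equation}

The function $u(\theta,t)=\Ex\Psi(\theta+\sqrt t\,aG,v)$ satisfies $2\partial_tu=\tr(D\nabla^2u)$. Fix $0<\delta\leq p/m$ and a large universal constant $K$. For $\theta_0,\ldots,\theta_{J+1}\in\er^n$ write $\Lambda_j=\Lambda(s_j\theta_j)$ and consider
\[
W=u\Big(\sum_{j=0}^{J+1}\theta_j,t\Big)-\Psi(\theta_0,v+tm)-\sum_{j=1}^J\alpha_j(t)\Lambda_j-p|\theta_{J+1}|^2-\delta|\theta_0|^2-Kpt.
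\]
We have $u(\sum_j\theta_j,t)\leq\Psi(\theta_0,v)+\sum_{j\geq1}\Psi(\theta_j,0)+Cp\sqrt{tm}$. Apply \eqref{chern} for $1\leq j\leq J$, and use $\Psi(\theta_{J+1},0)\leq Cp+\frac p2|\theta_{J+1}|^2$. Since $\sum_{j\leq J}1/s_j\leq C\sqrt J$, we obtain
\begin{equation}\label{coerc}
W\leq Cp\sqrt{tm}+Cp\sqrt J-\frac12\sum_{j=1}^J\alpha_j\Lambda_j-\frac p2|\theta_{J+1}|^2-\delta|\theta_0|^2.
\end{equation}
As $W$ is upper semicontinuous, it attains its maximum. All $\Lambda_j$ are finite at a maximum point.

Suppose that $t>0$ at such a point. Then $\partial_tW\geq0$ there. The second order conditions in the separate variables $\theta_j$ show that $H=\nabla^2u(\sum_j\theta_j,t)$ satisfies
\[
H\leq\kappa M+2\delta\Id,\qquad H\leq\alpha_js_j^2\nabla^2\Lambda(s_j\theta_j)\ \ (1\leq j\leq J),\qquad H\leq2p\,\Id.
\]
Here $\kappa$ and $M$ are taken at $(\theta_0,v+tm)$, so $\kappa\leq C\sqrt{p/v}$. By Lemma \ref{count}, at most $\Lambda_j$ eigenvalues of $H$ exceed $h_j$ for $j\leq J$, and none exceeds $h_{J+1}$. Every $x\leq h_{J+1}$ satisfies $x_+\leq h_1+\sum_{j\leq J}h_{j+1}\ind_{\{x>h_j\}}$. Therefore, by \eqref{weights},
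\[
\sum_{i\leq r}\lambda_i(H)_+\leq rh_1+\sum_{j=1}^Jh_{j+1}\Lambda_j\leq Cp+2\sum_{j=1}^J\alpha_j'\Lambda_j.
\]
Corollary \ref{trace}(ii), applied to $(H-2\delta\Id)/\kappa$, now gives
\begin{align*}
2\partial_tW&=\tr(DH)-\kappa m-2\sum_{j=1}^J\alpha_j'\Lambda_j-2Kp\\
&\leq2\delta m+Cp+C\kappa\Big(\frac{p^2}r+\sqrt{pm}\Big)-2Kp\leq Cp-2Kp.
\end{align*}
This is negative for large $K$, a contradiction.

So the maximum is attained at $t=0$, and \eqref{coerc} shows that $W\leq Cp\sqrt J$ everywhere. Take $t=1$, $\theta_0=b$ and $\theta_j=0$ for $j\geq1$, and let $\delta\to0$.
\end{proof}

The usual comparison of signs with Gaussian variables inflates the variance by the factor $\pi/2$. Proposition \ref{lower} recovers this loss.

\begin{cor}\label{rup}
If $v\geq3\max\{m,p\}$, then
\[
\Ex\Psi(b+a\ve,v)\leq\Psi(b,v+m)+Cp\sqrt{\log(2+p^3/v)}.
\]
\end{cor}

\begin{proof}
Let $v'=v-(\pi/2-1)m$. Then $v'\geq\frac\pi2\max\{m,p\}$ and $v'\geq v/2$. The vector $\ve+\ve\zeta$ has the same law as $\sqrt{\pi/2}\,G$. Proposition \ref{lower}, applied conditionally on $\ve$, gives
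\[
\Ex\Psi(b+a\ve,v)\leq\Ex\Psi(b+\sqrt{\pi/2}\,aG,v')+Cp.
\]
Now use Proposition \ref{gup}, rescaled by $\sqrt{\pi/2}$, and note that $v'+\pi m/2=v+m$.
\end{proof}

It remains to remove the auxiliary Gaussian summand of variance $v$. The triangle inequality is too crude for this, so we change the order of the moment instead.

\begin{lem}\label{deconv}
Let $T$ be a nondegenerate centered log-concave variable independent of $g$, and let $q\geq2p$ be an integer. There is $v\geq q\|T_+\|_p^2/(32p^2)$ such that for every random variable $Y$ independent of $g$,
\[
\frac{\Ex Y_+^p}{\Ex T_+^p}\leq C\sqrt{\frac qp}\ \frac{\Ex(Y+\sqrt vg)_+^q}{\Ex(T+\sqrt vg)_+^q}.
\]
\end{lem}

\begin{proof}
By \eqref{borell} there is $\rho>0$ such that $c_s\leq c_p\rho^{s-p}$ for all $s\geq0$. Since $\Ex T_+^{2p}\geq(\Ex T_+^p)^2$, we have $\rho^p\geq c_{2p}/c_p\geq4^{-p}c_p$. Hence $\rho\geq\|T_+\|_p/(4p)$. Put $d=q-p$ and $v=d\rho^2$. This $v$ has the required size.

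Expand $(T_++\sqrt vg_+)^q$ by the binomial formula, using $1\leq ec_0$ in the term that does not contain $T_+$. We get
\[
\Ex(T+\sqrt vg)_+^q\leq e\,q!\,c_p\rho^d\,\Ex e^{\sqrt dg_+}\leq C\sqrt{\frac qp}\,\frac{q^q}{p^p}\rho^de^{-d/2}\,\Ex T_+^p,
\]
where the last step uses $\Ex e^{\sqrt dg_+}\leq2e^{d/2}$ and Stirling's formula. On the other hand, $(x+y)^q\geq q^q(x/p)^p(y/d)^d$ for $x,y\geq0$, and $\Ex g_+^d\geq c(d/e)^{d/2}$. Therefore
\[
\Ex(Y+\sqrt vg)_+^q\geq\frac{q^q}{p^pd^d}\,v^{d/2}\,\Ex g_+^d\,\Ex Y_+^p\geq c\,\frac{q^q}{p^p}\rho^de^{-d/2}\,\Ex Y_+^p.\qedhere
\]
\end{proof}

\begin{prop}\label{oneside}
With $F=\Psi_p(b,m)$ we have
\[
\Ex|\Psi_p(b+a\ve,0)-F|\leq Cp\sqrt{\log(2+p^2/F)}.
\]
\end{prop}

\begin{proof}
Put $Z=\Psi_p(b+a\ve,0)$ and $\ell=\sqrt{\log(2+p^2/F)}$. By \eqref{conc} and Proposition \ref{lower}, it is enough to show that $\Ex Z\leq F+Cp\ell$ when $p\geq3$. Recall that $F\geq c\sqrt{pm}$.

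\emph{Case 1: $F\leq20p\sqrt{\log p}$.} Here $\ell\geq c\sqrt{\log p}$. Corollary \ref{rup} with $v=3\max\{m,p\}$ and \eqref{basic} give
\[
\Ex Z\leq F+\sqrt{pv}+Cp\sqrt{\log p}\leq Cp\ell.
\]

\emph{Case 2: $20p\sqrt{\log p}<F\leq p^2$.} Here $p\ell\leq CF$. Apply Lemma \ref{deconv} with $T$ distributed as $\la b,X\ra+\sqrt mg$ and with $q=\lceil Kp\rceil$. If the universal constant $K\geq2$ is large enough, then the resulting $v\geq qF^2/(32p^2)$ satisfies $v\geq3\max\{m,q\}$ and $q^3/v\leq Cp^4/F^2$.

By Corollary \ref{rup} for the order $q$, \eqref{conc} and Chebyshev's inequality, there is a choice of $\ve$ for which both
\[
\Psi_q(b+a\ve,v)\leq\Psi_q(b,v+m)+Cp\ell\qquad\mbox{and}\qquad\Ex Z\leq Z+Cp.
\]
Since $\Psi_q(b,v+m)\geq F$, Lemma \ref{deconv} with $Y=\la b+a\ve,X\ra$ yields
\[
\frac ZF\leq C^{1/p}\Big(1+\frac{Cp\ell}F\Big)^{q/p}\leq1+\frac Cp+\frac{Cp\ell}F.
\]
As $F/p\leq p$, the claim follows.

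\emph{Case 3: $F>p^2$.} For $t\in[0,1]$ let $S_t=\la b+\sqrt t\,aG,X\ra+\sqrt{(1-t)m}\,g$ and $\phi(t)=\Ex(S_t)_+^p$. Then $\phi(0)=F^p$, and $\Ex Z^p\leq\phi(1)$ by \eqref{eaton}. Given $X$, the variable $S_t$ is Gaussian with variance $t|aX|^2+(1-t)m$. Hence
\[
\phi'(t)=\frac{p(p-1)}2\,\Ex\big[(S_t)_+^{p-2}(|aX|^2-m)\big]\leq Cp^2(p^2+\sqrt{pm})\phi(t)^{1-2/p}.
\]
For the inequality we conditioned on $G$, used Corollary \ref{trace}(ii) with $H=M$ and $r=0$, and then applied H\"older's inequality. Thus $\phi(1)^{2/p}\leq F^2+Cp(p^2+\sqrt{pm})$, and
\[
\Ex Z\leq F+Cp(p^2+\sqrt{pm})/F\leq F+Cp.\qedhere
\]
\end{proof}

For unconditional vectors a direct argument removes the logarithm. We truncate at a logarithmic level, as in \cite{LS}. The inequality \eqref{pl} below is taken from Bednorz \cite[Lemma 2.7]{Be}, and we repeat its short proof.

\begin{prop}\label{unc}
If $X$ is unconditional, $a$ and $b$ have disjoint supports and $p\geq3$, then
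\[
\|\la a+b,X\ra\|_p\leq\big\|\la b,X\ra+|a|g\big\|_p+Cp.
\]
\end{prop}

\begin{proof}
Let $\bar m=\max\{m,p\}$ and $L=4+2\log(\bar m/p)$. Put
\[
U_i=\min\{|a_iX_i|,L\},\qquad V_i=(|a_iX_i|-L)_+.
\]
By unconditionality $\la a+b,X\ra$ has the same law as $\la b,X\ra+\sum\ve_i(U_i+V_i)$.

We first bound the $V_i$, using the estimate of Bobkov and Nazarov \cite{BN}
\[
\Pr(|X_i|\geq t_i\mbox{ for all }i)\leq\exp\Big(-\frac12\sum_it_i\Big),\qquad t_i\geq0.
\]
(Indeed, $-\log\Pr(|X_i|\geq st_i\mbox{ for all }i)$ is convex in $s\geq0$ and vanishes at zero. Its derivative there is $2\sum t_if_i(0)$, where the density $f_i$ of $X_i$ satisfies $f_i(0)\geq1/\sqrt{12}$.) Write $e^{V_i/4}=1+\frac14\int_0^\infty e^{s/4}\ind_{\{V_i>s\}}ds$ and expand the product. Since $L\geq4$ and $|a_i|\leq1$,
\[
\Ex e^{\sum V_i/4}\leq\prod_{a_i\neq0}\big(1+e^{-L/(2|a_i|)}\big)\leq\exp\Big(\sum_ia_i^2e^{-L/2}\Big)\leq e^p.
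\]
Thus $\|\sum V_i\|_p\leq Cp$.

Next we bound $Q=\sum U_i^2$. The vector $W=(|X_i|^{1/2})_i$ has density $f(x)=f_0(x)\prod x_i$ on $(0,\infty)^n$. The factor $f_0$ is log-concave, because the density of $X$ is log-concave and coordinatewise nonincreasing on the positive orthant. Put $\delta_i=|x_i-z_i|/(x_i+z_i)$. Then $(x_i+z_i)/2\geq\sqrt{x_iz_i}\,e^{\delta_i^2/2}$, so
\[
f\Big(\frac{x+z}2\Big)\geq\sqrt{f(x)f(z)}\,\exp\Big(\frac12\sum_i\delta_i^2\Big).
\]
If $\sum\delta_i^2\geq t$ for all $x\in{\cal A}'$ and $z\in{\cal A}$, the Pr\'ekopa--Leindler inequality therefore gives
\begin{equation}\label{pl}
\Pr(W\in{\cal A})\Pr(W\in{\cal A}')\leq e^{-t}.
\end{equation}
By \eqref{quad} and Markov's inequality, the set
\[
{\cal A}=\Big\{z\colon\sum a_i^2z_i^4\leq\bar m+C\sqrt{\bar m},\ \ \sum a_i^4z_i^8\leq C\bar m\Big\}
\]
satisfies $\Pr(W\in{\cal A})\geq1/2$ for a suitable $C$. Suppose that $t\geq1$ and that $\sum\delta_i^2<t$ for some $z\in{\cal A}$. At most $4t$ indices have $\delta_i>1/2$, and the others satisfy $x_i^4\leq(1+C\delta_i)z_i^4$. By the Cauchy--Schwarz inequality,
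\[
\sum_i\min\{a_i^2x_i^4,L^2\}\leq\bar m+C\sqrt{t\bar m}+4tL^2.
\]
So \eqref{pl} yields $\Pr(Q>\bar m+C\sqrt{t\bar m}+4tL^2)\leq2e^{-t}$. Since $pL^2\leq C\sqrt{p\bar m}$, we obtain $\|(Q-\bar m)_+\|_p\leq C\sqrt{p\bar m}$, and hence $\|(\sqrt Q-\sqrt{\bar m})_+\|_p\leq C\sqrt p$.

Finally, \eqref{eaton} and Jensen's inequality, both applied conditionally on $X$, give
\begin{align*}
\|\la a+b,X\ra\|_p&\leq\big\|\la b,X\ra+\max\{\sqrt Q,\sqrt{\bar m}\}g\big\|_p+Cp\\
&\leq\big\|\la b,X\ra+\sqrt mg\big\|_p+\|g\|_p(C\sqrt p+\sqrt{\bar m}-\sqrt m)+Cp.
\end{align*}
It remains to note that $\|g\|_p\leq\sqrt p$ and $\sqrt{\bar m}-\sqrt m\leq\sqrt p$.
\end{proof}

To pass from one-sided to ordinary moments we use
\begin{equation}\label{sides}
\big|\|Y\|_p-\|Z\|_p\big|\leq\big|\|Y_+\|_p-\|Z_+\|_p\big|+\big|\|Y_-\|_p-\|Z_-\|_p\big|.
\end{equation}

\begin{thm}\label{add}
Let $X$ be isotropic and log-concave, $p\geq2$, $a,b\in\er^n$ and $a\neq0$. Then
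\[
\Ex_\ve\Big|\|\la b+a\ve,X\ra\|_p-\big\|\la b,X\ra+|a|g\big\|_p\Big|\leq Cp\|a\|_\infty\sqrt{\log\Big(2+\frac{p^3\|a\|_\infty^2}{|a|^2}\Big)}.
\]
If $X$ is unconditional and $a,b$ have disjoint supports, then
\[
\Big|\|\la b+a,X\ra\|_p-\big\|\la b,X\ra+|a|g\big\|_p\Big|\leq Cp\|a\|_\infty.
\]
\end{thm}

\begin{proof}
Assume that $\|a\|_\infty=1$. The first estimate follows from Proposition \ref{oneside} for $X$ and $-X$, the bound $F\geq c\sqrt{pm}$ and \eqref{sides}.

In the unconditional case the two norms equal $2^{1/p}\Psi(b+a\ve,0)$, for every $\ve$, and $2^{1/p}\Psi(b,m)$. Proposition \ref{lower} gives the lower bound, and also the upper bound for $p\leq3$. Proposition \ref{unc} gives the upper bound for $p\geq3$.
\end{proof}

The choice $b=0$ in the second estimate is \eqref{gauss}.

\section{Estimation of moments}

To turn additive errors into relative ones we need a simple lower bound.

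\begin{lem}\label{head}
If at least $l\geq p/2$ coordinates of $a$ have modulus at least $\alpha$, then $\Ex\Psi_p(b+a\ve,v)\geq c\alpha\sqrt{pl}$ for all $b\in\er^n$ and $v\geq0$.
\end{lem}

\begin{proof}
The expectation is an even convex function of each $a_i$. So we may assume that $l$ coordinates equal $\alpha$ and the others vanish. By Proposition \ref{lower} and \eqref{basic}, the expectation is at least $\alpha(c\sqrt{ql}-Cq)$ for every $2\leq q\leq p$. Take $q=\eta p$ with a small universal $\eta$. If $\eta p<2$, use instead \eqref{basic} and $\Ex|b+a\ve|\geq|a|$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an isotropic log-concave vector in $\er^n$, let $a\in\er^n$, $p\geq2$, and let $k\geq p$ be an integer. Put
\[
S_\ve=\sum_{i=1}^n\ve_ia_iX_i,\qquad T_\ve=\sum_{i\in I_k}\ve_ia_iX_i+\sigma_kg.
\]
Then
\begin{equation}\label{general}
\Ex_\ve\big|\|S_\ve\|_p-\|T_\ve\|_p\big|\leq C\sqrt{\frac pk\log\Big(2+\frac{p^3}k\Big)}\ \Ex_\ve\|T_\ve\|_p.
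\end{equation}
If $X$ is unconditional, then neither norm depends on $\ve$, and
\begin{equation}\label{special}
\big|\|S_\ve\|_p-\|T_\ve\|_p\big|\leq C\sqrt{\frac pk}\ \|T_\ve\|_p.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\sigma_k>0$. Let $\alpha=a_k^*$, $\beta=a^*_{\lceil k/2\rceil}$ and $F=\|(T_\ve)_+\|_p$. By Lemma \ref{head},
\begin{equation}\label{beta}
p\alpha\leq p\beta\leq C\sqrt{p/k}\ \Ex_\ve F.
\end{equation}
So \eqref{special} follows from Theorem \ref{add}.

In the general case, Proposition \ref{oneside}, applied conditionally on $(\ve_i)_{i\in I_k}$, gives
\[
\Ex_\ve\big|\|(S_\ve)_+\|_p-F\big|\leq Cp\alpha\,\Ex_\ve\sqrt{\log(2+p^2\alpha/F)}.
\]
We claim that the right side is at most $Cp\beta\sqrt{\log(2+p^3/k)}$. By \eqref{basic} we always have $F\geq c\alpha$, so the square root on the right never exceeds $C\sqrt{\log p}$. This proves the claim for $k\leq p^2$.

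Let $k>p^2$. Condition on all signs except those of the coefficients of ranks $\lceil k/2\rceil,\ldots,k$. By Lemma \ref{head} and \eqref{conc}, $F$ has conditional mean at least $2c\alpha\sqrt{pk}$ and conditional standard deviation at most $Cp\beta$. Hence
\[
\Pr\big(F\leq c\alpha\sqrt{pk}\big)\leq\frac{Cp\beta}{\alpha\sqrt{pk}}\leq\frac{C\beta}{\alpha\sqrt p}.
\]
This event contributes at most $Cp\beta\sqrt{(\log p)/p}$. Its complement contributes at most $Cp\alpha\sqrt{\log(2+p^3/k)}$. The claim follows.

Combine the claim with \eqref{beta}, repeat the argument for $-X$, and use \eqref{sides}.
\end{proof}

\begin{cor}\label{equiv}
Let $X$ be isotropic and log-concave, $p\geq2$ and $k\geq p\log p$. Then
\[
\Ex_\ve\Big\|\sum_{i=1}^n\ve_ia_iX_i\Big\|_p\sim\Ex_\ve\Big\|\sum_{i\in I_k}\ve_ia_iX_i\Big\|_p+\sqrt p\,\sigma_k.
\]
For unconditional $X$ this holds for all $k\geq p$.
\end{cor}

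\begin{proof}
The upper bound follows from Theorem \ref{main}; note that an integer $k\geq p\log p$ satisfies $k\geq p$. By Jensen's inequality the left side dominates the first term on the right. If $\sigma_k>0$, it is also at least $c\sqrt p\,\sigma_k-Cpa_k^*$ by Proposition \ref{lower}, and at least $cpa_k^*$ by Lemma \ref{head}. So it dominates $c\sqrt p\,\sigma_k$.
\end{proof}

The next two examples show that Theorem \ref{main} is optimal for all $3\leq p\leq k$. (For $p=2$ the left side of \eqref{special} vanishes.)

\medskip

{\bf Example 1.} Let $N=2k$. Let $R>0$ have density proportional to $\sqrt s\,e^{-s^2/2}$, and put $\bar R=\Ex R$. With standard Gaussian $g_0,\ldots,g_N$ independent of each other and of $R$, define
\[
Y_0=\sqrt R\,g_0,\qquad Y_i=(1+R/\sqrt N)^{1/2}g_i\quad(1\leq i\leq N).
\]
Up to an additive constant, the negative logarithm of the density of $(R,Y)$ is
\[
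\frac{s^2}2+\frac N2\log\Big(1+\frac s{\sqrt N}\Big)+\frac{y_0^2}{2s}+\sum_{i=1}^N\frac{y_i^2}{2(1+s/\sqrt N)}.
\]
The sum of the first two terms is convex, and so is each of the other terms. Thus $X=(Y_i/\|Y_i\|_2)_{0\leq i\leq N}$ is unconditional, isotropic and log-concave.

Let $\eta=K/\sqrt p$ with a large universal $K$, and take $S=\sqrt\eta\,Y_0+N^{-1/2}\sum_{i\geq1}Y_i$. The largest coefficient is that of $X_0$. So the approximating variable $T$ retains $Y_0$ and $k-1$ other terms. Given $R$, both $S$ and $T$ are centered Gaussian. Comparing their conditional variances we find
\[
\frac{\|S\|_p^2}{\|T\|_p^2}=\frac{h(x)}{h(x')},\qquad h(x)=\|1+x(R-\bar R)\|_{p/2},
\]
where
\[
x=\frac{\eta+N^{-1/2}}{1+(\eta+N^{-1/2})\bar R},\qquad x'=\frac{\eta+\frac{k-1}NN^{-1/2}}{1+(\eta+N^{-1/2})\bar R}.
\]
We have $x'\geq c\min\{\eta,1\}$ and $\|R-\bar R\|_{p/2}\geq c\sqrt p$, with $c$ independent of $K$. For $p\geq K^2$ this gives $h(x')\geq cK-1\geq2$. For $3\leq p\leq K^2$ it gives $h(x')\geq\|1+x'(R-\bar R)\|_{3/2}\geq1+c$. Since $h$ is convex and $h(0)=1$,
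\[
\frac{h(x)}{h(x')}-1\geq\frac{x-x'}{x'}\Big(1-\frac1{h(x')}\Big)\geq c\sqrt{\frac pk}.
\]
Hence $\|S\|_p\geq(1+c\sqrt{p/k})\|T\|_p$. So \eqref{special} is optimal, and so is \eqref{general} when $p^3/k$ is bounded.

\medskip

{\bf Example 2.} Let $p^3/k$ exceed a large universal constant. Put $\beta=100\sqrt{k/p}$, and let $r$ be the power of two with $p/(2\beta)<r\leq p/\beta$. Let $U$ be an orthogonal $r\times r$ matrix with entries $\pm r^{-1/2}$ and positive first row. Let $E_1,\ldots,E_r$ be independent exponential variables with mean one, independent of the $g_i$. Take
\[
X=\big(U(E_j-1)_{j\leq r},\,g_1,\ldots,g_{k-1}\big),
\]
with $a_1=\beta\sqrt r$, $a_2=\ldots=a_r=1$ and $a_i=2$ for $i>r$.

Replacing $\ve$ by $-\ve$ does not change the norms, so we may fix $\ve_1=1$. Put $y_j=\sum_{i=2}^r\ve_iU_{ij}$, so that $\sum y_j=0$. In law,
\[
S_\ve=\sum_{j=1}^r(\beta+y_j)E_j-\beta r+2\sqrt{k-1}\,g.
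\]
Let $Z=\sum E_j$ and $h(x)=\|xZ-\beta r+2\sqrt{k-1}\,g\|_p$. Then $\|T_\ve\|_p\leq h(\beta)+p$. We have $p/e\leq\|Z\|_p\leq Cp$ and $h(0)\leq3\sqrt{pk}$. Thus $h(0)+\beta p/4\leq h(\beta)\leq C\beta p$, and by convexity $h(\beta+s)\geq h(\beta)+ps/4$ for $s\geq0$.

The vector $(E_i/Z)_i$ is uniform on the simplex and independent of $Z$. The event $\{E_j\geq Z/2\}$ has probability $2^{1-r}$. Given this event, $\sum_iy_iE_i/Z$ has mean $y_j/2$. Restricting to it for the largest $y_j$ and using Jensen's inequality, we get
\[
\|S_\ve\|_p\geq2^{-r/p}h\Big(\beta+\frac12\max_jy_j\Big)\geq\|T_\ve\|_p-Cp+\frac p{16}\max_jy_j.
\]
Talagrand's minoration for Bernoulli processes \cite{Ta} states that $r$ vectors $t_j$ with mutual distances at least $1$ and $\|t_j\|_\infty\leq\delta$ satisfy $\Ex\max_j\la t_j,\ve\ra\geq c\min\{\sqrt{\log r},1/\delta\}$. Hence $\Ex\max_jy_j\geq c\sqrt{\log r}$. Since $r\sim\sqrt{p^3/k}$ is large and $\|T_\ve\|_p\leq C\sqrt{pk}$, we conclude that
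\[
\Ex_\ve\|S_\ve\|_p\geq\Big(1+c\sqrt{\frac pk\log\frac{p^3}k}\Big)\Ex_\ve\|T_\ve\|_p.
\]
So \eqref{general} is optimal. In particular, Corollary \ref{equiv} fails for $k=o(p\log p)$.

\medskip

{\bf Remark.} The average over signs cannot be omitted from \eqref{general}. Rotate a vector of independent centered exponential variables so that one of them equals $n^{-1/2}\sum X_i$. This sum has $L_p$-norm of order $p$. For fixed $k$, the norm of its approximation tends to $\|g\|_p\leq\sqrt p$ as $n\to\infty$.

\end{document}
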